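# A short proof of the stable limit theorems for integrated discretization errors and the additive-noise Euler scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirokane proved a joint stable limit theorem for the integrated discretization error of an arbitrary Itô semimartingale, and deduced the error distribution of the Euler scheme with additive semimartingale noise. We give short proofs of both theorems under the same hypotheses. We divide a complex exponential of the error by its expected weak limit and condition on an arbitrary event. One exponential martingale and the Riemann–Lebesgue lemma then identify the Gaussian term, the uniform jump marks and their independence at once. No earlier limit theorem for discretized processes is used, and the semimartingale is never approximated.

## 1. Results and background

### 1.1 The theorems

Time runs over $[0,1]$, and $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfies the usual conditions. A càdlàg semimartingale is an *Itô semimartingale* if its characteristics, relative to a truncation function $h$, are $(\int b_s\,ds,\ \int c_s\,ds,\ F_s(dz)\,ds)$, where $b,c,F$ are predictable and
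$$
\int_0^1\Big(|b_s|+\operatorname{tr}c_s+\int(1\wedge|z|^2)F_s(dz)\Big)ds<\infty\quad\text{a.s.}\tag{1}
$$
Skorokhod spaces carry the $J_1$ topology, with one time change for all coordinates. Stable convergence is always with respect to $\mathcal F$. Put
$$
\varphi_n(t)=\frac{\lfloor nt\rfloor}{n},\qquad V^{[n]}_t=V_{\varphi_n(t)},\qquad
\mathcal I^n_t(V)=n\int_0^{\varphi_n(t)}(V_s-V^{[n]}_s)\,ds .
$$

Let $(T_j)$ be stopping times with disjoint graphs that enumerate the jumps of an Itô semimartingale $V$. On a product extension, with expectation $\tilde E$, take a Brownian motion $W$ and uniform $[0,1]$ variables $\kappa_j$, all independent of each other and of $\mathcal F$. Define
$$
\mathcal I(V)=\tfrac12(V-V_0)+M,\qquad
M_t=\frac1{\sqrt{12}}\int_0^tc_s^{1/2}dW_s+\sum_{T_j\le t}(\kappa_j-\tfrac12)\Delta V_{T_j}.\tag{2}
$$
Given $\mathcal F$, the two terms of $M$ are independent. The first is a centered Gaussian process with independent increments and covariance $[V]^c/12$, where $[V]^c=\int c_s\,ds$. The second is a series of independent centered terms with summable variances, so it converges in conditional $L^2$.

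We take the càdlàg version of this series. In [H] it is written
$$
(u-\tfrac12)h(z)*(\tilde\mu-\tilde\nu)+(u-\tfrac12)(z-h(z))*\tilde\mu,
$$
where $\tilde\mu=\sum_j\delta_{(T_j,\Delta V_{T_j},\kappa_j)}$ and $\tilde\nu=F_s(dz)\,ds\,du$. The two forms agree. Indeed, on $\{|z|>\varepsilon\}$ the compensator term vanishes because $\int_0^1(u-\frac12)du=0$, and the integral over $\{|z|\le\varepsilon\}$ tends to zero in probability as $\varepsilon\to0$.

**Theorem 1** ([H, Theorem 2.1]). *For every $r$-dimensional Itô semimartingale $V$,*
$$
(V^{[n]},\mathcal I^n(V))\longrightarrow(V,\mathcal I(V))\quad\text{stably in }D([0,1],\mathbb R^{2r}).
$$

Next let $Y$ be a $q$-dimensional Itô semimartingale with $Y_0=0$, and let $c,F,T_j,\kappa_j,W$ refer to $Y$. Fix $x_0\in\mathbb R^d$, $\sigma\in\mathbb R^{d\times q}$ and $f\in C^1(\mathbb R^d;\mathbb R^d)$. Consider
$$
X_t=x_0+\int_0^tf(X_s)\,ds+\sigma Y_t,\qquad
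\hat X^n_t=x_0+\int_0^tf(\hat X^n_{\varphi_n(s)})\,ds+\sigma Y_t ,
$$
and assume that $X$ exists on $[0,1]$ almost surely. Put $\hat U^n=n(X-\hat X^n)$ and $\bar U^n_t=\hat U^n_{\varphi_n(t)}$. Let $U$ solve $U_t=\mathcal Z_t+\int_0^tDf(X_s)U_s\,ds$, where
$$
\mathcal Z_t=\tfrac12\{f(X_t)-f(x_0)\}+\frac1{\sqrt{12}}\int_0^tDf(X_{s-})\sigma c_s^{1/2}dW_s+\sum_{T_j\le t}(\kappa_j-\tfrac12)\Delta f(X)_{T_j}.
$$
The last series is the process $\mathcal K^f$ of [H], by the argument above with $f(X_{s-}+\sigma z)-f(X_{s-})$ replacing $z$ in the integrands.

**Theorem 2** ([H, Theorem 3.2 and Corollary 3.4]). *If $Df$ is locally Lipschitz, then*
$$
(Y^{[n]},\bar U^n)\longrightarrow(Y,U)\quad\text{stably in }D([0,1],\mathbb R^{q+d}).
$$
*If $Y$ is also continuous, then $(Y,\hat U^n)\to(Y,U)$ stably in $C([0,1],\mathbb R^{q+d})$.*

These are the two main theorems of [H]. Section 5 also proves its extensions to less regular drifts.

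### 1.2 Previous proofs, and what is new

Jacod, Jakubowski and Mémin [JJM] identified the limit (2) under a martingale representation hypothesis. Jacod and Protter [JP, Theorem 6.1.2] obtained it for continuous Itô semimartingales, and for discontinuous ones under their Assumption (H) on the coefficients. Brutsche's recent general theorem for discontinuous stable limits [Br] assumes representation with respect to a continuous martingale, so it does not cover Theorem 1.

The only proof I know at full generality is Hirokane's. It passes to a Grigelionis representation, regularizes the coefficients, and applies [JP, Theorem 6.1.2] to a doubled process. It then aligns the jumps on a Skorokhod representation space and removes the regularization. For Theorem 2 it mollifies $f$, computes the characteristics of $(Y,f(X))$, and proves separate consistency and stability lemmas.

The statements here are Hirokane's. The contribution is their proof.

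* Proposition 5 replaces both the Jacod–Protter theorem and the approximation argument around it. Tightness of the whole vector follows from Aldous's criterion, so no jumps need to be aligned.
* Theorem 2 then needs one Taylor estimate and one discrete Gronwall estimate. There is no mollification and no computation of characteristics.

Several ideas are borrowed. For continuous martingales, Bouleau [Bo, Theorem 7], following Rootzén [R], combines a change of measure with the Riemann–Lebesgue lemma and a time change to Brownian motion. Exponential martingales are a classical tool for limit theorems [JS, Chapter VIII]. The step added here is to divide by the limiting conditional characteristic function *before* compensating, which lets the argument handle jumps. The use of the pair $(Y,f(X))$ is taken from [H].

## 2. Preliminaries

Write $H\cdot V$ for the stochastic integral, $\|x\|_\infty$ for the supremum norm, and $\|\cdot\|$ for the operator norm of a matrix. Besides basic stochastic calculus, we use four textbook facts.

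**Girsanov's theorem** [JS, III.3.13 and III.3.24]. Let $Q\ll P$, and let $S$ be a real $P$-semimartingale with characteristics $(B,C,\nu)$. Then $S$ is a $Q$-semimartingale with the same quadratic variation and the same integrals of bounded predictable processes. Its $Q$-characteristics are $(B+\beta\cdot C+h(y-1)*\nu,\ C,\ y\nu)$, where $\beta$ and $y=y(s,z)\ge0$ are predictable and $h(y-1)$ is a product. In particular, an Itô semimartingale under $P$ is one under $Q$.

**Dominated convergence** [JS, I.4.31]. If predictable processes $H^n$ tend to $0$ pointwise and are dominated by a locally bounded predictable process, then $\|H^n\cdot V\|_\infty\to0$ in probability.

**Aldous's criterion** [A; JS, VI.4.5]. Let $\Xi^n$ be càdlàg $\mathbb R^m$-valued processes, each adapted to its own filtration, with $\|\Xi^n\|_\infty$ tight. Suppose that $\Xi^n_{(\tau_n+\delta_n)\wedge1}-\Xi^n_{\tau_n}\to0$ in probability for all stopping times $\tau_n\le1$ and all positive constants $\delta_n\to0$. Then $(\Xi^n)$ is tight in $D([0,1],\mathbb R^m)$.

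**Stable convergence** [JP, §2.2.1]. Stable convergence is equivalent to convergence in law conditionally on each $\Gamma\in\mathcal F$ of positive probability. It depends only on the $\mathcal F$-conditional law of the limit. It is preserved by continuous maps, by perturbations tending to zero in probability, and by adjoining a fixed $\mathcal F$-measurable variable with values in a Polish space.

We also need two elementary lemmas. Call $N\subset\Omega\times[0,1]$ *negligible* if it is predictable and $P\otimes ds$-null.

**Lemma 3.**

(a) *A semimartingale $V$ is an Itô semimartingale if and only if $1_N\cdot V=0$ for every negligible $N$.*

(b) *Let $V$ be an Itô semimartingale, and let $H^n$ be predictable with $|H^n|\le1$. Then $\|H^n\cdot V\|_\infty$ is tight. It tends to zero in probability if $E\int_0^1|H^n_s|\,ds\to0$.*

*Proof.* (a) Let $(B,C,\nu)$ be the characteristics of $V$, and put
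$$
\Lambda=\operatorname{Var}(B)+\operatorname{tr}C+(1\wedge|z|^2)*\nu .
$$
Then $V$ is an Itô semimartingale exactly when $\Lambda$ is absolutely continuous (see [JS, II.2.9]). The characteristics of $1_N\cdot V$ are $(1_N\cdot B,1_N\cdot C,1_N\nu)$. Hence $1_N\cdot V=0$ if and only if $1_N\cdot\Lambda=0$, which proves necessity.

Conversely, the condition says that the $\sigma$-finite measure $N\mapsto E(1_N\cdot\Lambda)_1$ on predictable sets is absolutely continuous with respect to $P\otimes ds$. Let $\lambda$ be its predictable density. Uniqueness of the predictable compensator gives $\Lambda=\int\lambda_s\,ds$.

(b) For every sequence $\varepsilon_n\to0$, dominated convergence gives $\varepsilon_n\|H^n\cdot V\|_\infty\to0$ in probability. This is tightness. If $E\int|H^n_s|ds\to0$, every subsequence has a further subsequence that tends to zero outside a negligible set $N$. Apply dominated convergence to $H^n\cdot V=(H^n1_{N^c})\cdot V$. ∎

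Let $J=[-\frac12,\frac12]$, and define the left-continuous sawtooth
$$
\psi_n(s)=\lceil ns\rceil-ns-\tfrac12 .
$$
On each cell $(k/n,(k+1)/n]$ it runs through $J$ at constant speed.

**Lemma 4** (Riemann–Lebesgue–Fejér). *Let $a_s(u)$ be measurable in $s\in[0,1]$ and continuous in $u\in J$, with $\int_0^1\sup_u|a_s(u)|\,ds<\infty$. Then*
$$
\sup_{t\le1}\Big|\int_0^t\Big(a_s(\psi_n(s))-\int_Ja_s(u)\,du\Big)ds\Big|\longrightarrow0 .
$$

*Proof.* The left side is a seminorm in $a$, bounded by twice the norm of $L^1([0,1];C(J))$. By density it suffices to treat $a_s(u)=1_I(s)\phi(u)$, with $I$ an interval. Each cell contained in $I\cap[0,t]$ then contributes zero, and the at most two partial cells contribute $O(1/n)$. ∎

## 3. Proof of Theorem 1

### 3.1 The key proposition

For a real semimartingale $S$, put
$$
g(z)=\int_Je^{iuz}du=\frac{\sin(z/2)}{z/2},\qquad
\Phi_t(S)=e^{-[S]^c_t/24}\prod_{s\le t}g(\Delta S_s).
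$$
We have $|g|\le1$ and $0\le1-g(z)\le z^2/24$. So the product converges absolutely, it vanishes only if a factor does, and $|\Phi_t(S)|$ is nonincreasing in $t$.

**Proposition 5.** *Let $S$ be a real Itô semimartingale and $\zeta_n=(\psi_n\cdot S)_1$. For every bounded complex $\mathcal F$-measurable $\xi$,*
$$
E[\xi e^{i\zeta_n}]\longrightarrow E[\xi\,\Phi_1(S)].\tag{3}
$$

*Proof.* Write $\Phi=\Phi(S)$. Fix $\varepsilon>0$ and an event $\Gamma\subset\Gamma_\varepsilon:=\{|\Phi_1|\ge\varepsilon\}$ of positive probability. Let $Q=P(\,\cdot\mid\Gamma)$. Under $Q$ the process
$$
R^n=e^{i\psi_n\cdot S}/\Phi
$$
is well defined and bounded by $1/\varepsilon$.

**Step 1: $E_Q[R^n_1]\to1$.** This step takes place entirely under $Q$. By Girsanov's theorem $S$ is an Itô semimartingale. Let $b,c,F$ be its coefficients under $Q$; they satisfy (1). Every jump satisfies $|g(\Delta S_s)|\ge\varepsilon$, so we may take $F_s$ to be carried by $\{|g|\ge\varepsilon\}$.

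The Doléans-Dade formula [JS, I.4.61],
$$
\mathcal E(L)=e^{L-[L]^c/2}\prod(1+\Delta L)e^{-\Delta L},
$$
gives $R^n=\mathcal E(L^n)$, where
$$
L^n_t=i(\psi_n\cdot S)_t-\frac12\int_0^t\Big(\psi_n(s)^2-\frac1{12}\Big)c_s\,ds
+\sum_{s\le t}\Big(\frac{e^{i\psi_n(s)\Delta S_s}}{g(\Delta S_s)}-1-i\psi_n(s)\Delta S_s\Big).
$$
To check this, note that $[L^n]^c=-\int\psi_n^2c\,ds$ and $1+\Delta L^n=e^{i\psi_n\Delta S}/g(\Delta S)$.

For $u\in J$, define
$$
a_s(u)=iub_s-\frac12\Big(u^2-\frac1{12}\Big)c_s+\int\Big(\frac{e^{iuz}}{g(z)}-1-iuh(z)\Big)F_s(dz),
$$
and put $A^n_t=\int_0^ta_s(\psi_n(s))\,ds$. The integrand against $F_s$ equals
$$
e^{iuz}\,\frac{1-g(z)}{g(z)}+\big(e^{iuz}-1-iuh(z)\big).
$$
On $\{|g|\ge\varepsilon\}$ it is therefore bounded by $C_\varepsilon(1\wedge z^2)$, uniformly in $u$. By (1), $a$ satisfies the hypotheses of Lemma 4 almost surely. The same bound and the canonical decomposition of $S$ show that $L^n-A^n$ is a local martingale. Since $A^n$ is continuous and of finite variation,
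$$
R^ne^{-A^n}=\mathcal E(L^n-A^n)\quad\text{is a local martingale.}
$$

Now $\int_Ju\,du=0$, $\int_Ju^2du=\frac1{12}$ and $\int_Je^{iuz}du=g(z)$. Hence, whatever $b,c,F$ are,
$$
\int_Ja_s(u)\,du=0 .
$$
Lemma 4 gives $\|A^n\|_\infty\to0$ almost surely.

Let $\tau_n=\inf\{t:|A^n_t|\ge1\}\wedge1$. Stopped at $\tau_n$, the local martingale is bounded by $e/\varepsilon$. Thus
$$
E_Q\big[R^n_{\tau_n}e^{-A^n_{\tau_n}}\big]=1 .
$$
Almost surely $\tau_n=1$ for large $n$, so $R^n_{\tau_n}e^{-A^n_{\tau_n}}-R^n_1\to0$ almost surely and boundedly. This proves Step 1.

**Step 2: conclusion.** Step 1 says that $E[1_\Gamma R^n_1]\to P(\Gamma)$ for every event $\Gamma\subset\Gamma_\varepsilon$. Approximating $\xi\Phi_1$ uniformly by simple variables gives
$$
E[1_{\Gamma_\varepsilon}\xi e^{i\zeta_n}]=E[1_{\Gamma_\varepsilon}\xi\Phi_1R^n_1]\longrightarrow E[1_{\Gamma_\varepsilon}\xi\Phi_1].
$$
If $\Phi_1\ne0$ almost surely, letting $\varepsilon\to0$ proves (3).

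In general, $\Phi_1(\theta S)=0$ only if $\theta\Delta S_s\in2\pi\mathbb Z\setminus\{0\}$ for some $s$. For each $\omega$, this happens for at most countably many real $\theta$. By Fubini's theorem, the case just proved applies to $\theta S$ for almost every $\theta$. Let $\theta\to1$ along such values. By Lemma 3(b), $(\zeta_n)$ is tight, so $\sup_nE|e^{i\theta\zeta_n}-e^{i\zeta_n}|\to0$. Also $\Phi_1(\theta S)\to\Phi_1(S)$ boundedly, since the product converges locally uniformly in $\theta$. This proves (3). ∎

### 3.2 Functional convergence

On the cell $(k/n,(k+1)/n]$ we have $\frac12+\psi_n(s)=k+1-ns$. Integration by parts gives
$$
\int_{(k/n,(k+1)/n]}(\tfrac12+\psi_n(s))\,dV_s=n\int_{k/n}^{(k+1)/n}(V_s-V_{k/n})\,ds .
$$
Therefore
$$
\Xi^n:=(V^{[n]},\mathcal I^n(V))=\Upsilon^n\circ\varphi_n,\qquad\text{where}\quad
\Upsilon^n:=\big(V,\ (\tfrac12+\psi_n)\cdot V\big).
$$

*Tightness.* By Lemma 3(b), $\|\Xi^n\|_\infty$ is tight. The process $\Xi^n$ is adapted to $(\mathcal F_{\varphi_n(t)})$. If $\tau\le1$ is a stopping time of that filtration, then $\varphi_n(\tau)$ is an $(\mathcal F_t)$-stopping time, because
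$$
\{\varphi_n(\tau)\le k/n\}=\{\tau<(k+1)/n\}\in\mathcal F_{k/n}.
$$
So $\Xi^n_{(\tau_n+\delta_n)\wedge1}-\Xi^n_{\tau_n}$ consists of integrals against $V$ of predictable processes that are bounded by $1$ and supported on an interval of length at most $\delta_n+1/n$. It tends to zero in probability by Lemma 3(b). Aldous's criterion shows that $(\Xi^n)$ is tight in $D([0,1],\mathbb R^{2r})$.

*Finite-dimensional laws.* Lemma 3(b) also gives $\Xi^n_t-\Upsilon^n_t\to0$ in probability for each $t$. Put $\Xi=(V,\mathcal I(V))$. A real linear combination of the coordinates of $\Upsilon^n_{t_1},\dots,\Upsilon^n_{t_m}$, and the same combination for $\Xi$, have the respective forms
$$
\eta+(\psi_n\cdot S)_1\quad\text{and}\quad\eta+\sum_k\langle\lambda_k,M_{t_k}\rangle,
\qquad\text{where }S_t=\sum_k\langle\lambda_k,V_{t\wedge t_k}\rangle .
$$
Here $\lambda_k\in\mathbb R^r$, the variable $\eta$ is $\mathcal F$-measurable and does not depend on $n$, and $S$ is a real Itô semimartingale.

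By (2), given $\mathcal F$, the variable $\sum_k\langle\lambda_k,M_{t_k}\rangle$ is the independent sum of a centered Gaussian of variance $[S]^c_1/12$ and of $\sum_{T_j\le1}(\kappa_j-\frac12)\Delta S_{T_j}$. Hence
$$
\tilde E\Big[\exp\Big(i\sum_k\langle\lambda_k,M_{t_k}\rangle\Big)\Bigm|\mathcal F\Big]=\Phi_1(S).
$$
Let $\Gamma\in\mathcal F$ have positive probability. Proposition 5 with $\xi=1_\Gamma e^{i\eta}$ shows that, conditionally on $\Gamma$, all finite-dimensional laws of $\Xi^n$ converge to those of $\Xi$. Tightness persists under this conditioning. So $\Xi^n\to\Xi$ in law conditionally on every such $\Gamma$, which is Theorem 1. ∎

## 4. Proof of Theorem 2

By Lemma 3(a), $X$ is an Itô semimartingale. For $w\in C^1(\mathbb R^d;\mathbb R^d)$, put
$$
\Theta^w=w(X)-w(x_0)-Dw(X_-)\cdot X .
$$
Call $w$ *admissible* if $\Theta^w$ has finite variation and $1_N\cdot\Theta^w=0$ for every negligible $N$.

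**Lemma 6.** *If $Dw$ is locally Lipschitz, then $w$ is admissible.*

*Proof.* Let $\ell$ be a random Lipschitz constant of $Dw$ on the ball of radius $\|X\|_\infty$. Along partitions of $[s,t]$ with mesh tending to zero, $\Theta^w_t-\Theta^w_s$ is the limit in probability of
$$
\sum_k\big\{w(X_{t_{k+1}})-w(X_{t_k})-Dw(X_{t_k})(X_{t_{k+1}}-X_{t_k})\big\}.
$$
The $k$th term has norm at most $\ell|X_{t_{k+1}}-X_{t_k}|^2$. Hence almost surely
$$
|\Theta^w_t-\Theta^w_s|\le\ell\,(\operatorname{tr}[X]_t-\operatorname{tr}[X]_s),
$$
first for rational $s<t$, and then for all $s<t$ by right continuity. Thus $\Theta^w$ has finite variation, dominated by $\ell\,d\operatorname{tr}[X]$. For negligible $N$ we have $1_N\cdot[X]=[1_N\cdot X]=0$, so $1_N\cdot\Theta^w=0$. ∎

The rest of this section uses only that $f$ is $C^1$ and admissible.

**Step 1: the forcing term.** By Lemma 3(a), $V=(Y,f(X))$ is an Itô semimartingale. It has the same jump times as $Y$. Since $f(X)-(Df(X_-)\sigma)\cdot Y$ has finite variation,
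$$
[f(X)]^c=\int Df(X_{s-})\sigma c_s\sigma^\top Df(X_{s-})^\top ds .
$$
So the last $d$ coordinates of $\mathcal I(V)$ have the same $\mathcal F$-conditional law as $\mathcal Z$. With $\mathcal Z^n=\mathcal I^n(f(X))$, Theorem 1 gives
$$
(Y^{[n]},\mathcal Z^n)\longrightarrow(Y,\mathcal Z)\quad\text{stably in }D([0,1],\mathbb R^{q+d}).\tag{4}
$$

**Step 2: linearization.** Subtracting the equations for $X$ and $\hat X^n$ gives
$$
\bar U^n_t=\mathcal Z^n_t+\int_0^{\varphi_n(t)}n\big\{f(X^{[n]}_s)-f(X^{[n]}_s-\bar U^n_s/n)\big\}ds .\tag{5}
$$
For $K>0$, put $\ell=\sup_{|x|\le K+1}\|Df(x)\|$, $K'=Ke^\ell$ and
$$
\omega_K(\delta)=\sup\{\|Df(x)-Df(y)\|:\ |x|,|y|\le K+2,\ |x-y|\le\delta\}.
$$
Take $n\ge K'$, and work on the event $E_{n,K}=\{\|X\|_\infty\le K,\ \|\mathcal Z^n\|_\infty\le K\}$.

We claim that $|\bar U^n_{k/n}|\le K(1+\ell/n)^k\le K'$ for $0\le k\le n$. If this holds at all indices below $k$, then the arguments of $f$ in (5) at $t=k/n$ lie in the ball of radius $K+1$. Hence
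$$
|\bar U^n_{k/n}|\le K+\frac\ell n\sum_{j<k}K(1+\ell/n)^j=K(1+\ell/n)^k ,
$$
and the claim follows by induction.

Define $\rho^n$ by
$$
\bar U^n_t=\mathcal Z^n_t+\rho^n_t+\int_0^tDf(X_s)\bar U^n_s\,ds .\tag{6}
$$
On $E_{n,K}$, equation (5) and the mean value formula give
$$
\|\rho^n\|_\infty\le K'\Big(\omega_K(K'/n)+\int_0^1\|Df(X^{[n]}_s)-Df(X_s)\|\,ds+\frac\ell n\Big).
$$
The right side tends to zero, since $X^{[n]}_s\to X_s$ boundedly outside a countable set of times. By (4), $\sup_nP(E_{n,K}^c)\to0$ as $K\to\infty$. Hence $\|\rho^n\|_\infty\to0$ in probability, and (4) also holds with $\mathcal Z^n+\rho^n$ in place of $\mathcal Z^n$.

**Step 3: the linear equation.** Let $G$ be the invertible matrix solution of $G_t=I+\int_0^tDf(X_s)G_s\,ds$, and put $H=G^{-1}Df(X)$. By variation of constants, the solution of $u_t=z_t+\int_0^tDf(X_s)u_s\,ds$ is
$$
u_t=z_t+G_t\int_0^tH_sz_s\,ds .
$$
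The map $(G,H,(y,z))\mapsto(y,u)$ is continuous from $C\times L^1\times D$ to $D$. Indeed, $J_1$ convergence implies bounded convergence almost everywhere. The integral term therefore converges uniformly to a continuous function, and adding such a term preserves $J_1$ convergence of the whole vector.

Adjoin the $\mathcal F$-measurable pair $(G,H)$ to $(Y^{[n]},\mathcal Z^n+\rho^n)$ and apply this map. By (6), $(Y^{[n]},\bar U^n)\to(Y,U)$ stably.

Finally, suppose that $Y$ is continuous. On $E_{n,K}$, for $n\ge K'$, integrating the drift difference over $[\varphi_n(t),t]$ gives
$$
\|\hat U^n-\bar U^n\|_\infty\le\ell\,\big(\|X-X^{[n]}\|_\infty+K'/n\big).
$$
So $(Y,\hat U^n)-(Y^{[n]},\bar U^n)\to0$ uniformly in probability, and $(Y,\hat U^n)\to(Y,U)$ stably in $D$. These processes are continuous, and $J_1$ induces the uniform topology on $C$. This completes the proof of Theorem 2. ∎

## 5. Supplement: less regular drifts

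Theorems 1 and 2 do not depend on this section. As in [H], we use mollification and Duhamel's formula. A geometric series replaces the construction of densities, and no Sobolev Itô formula is needed.

**Theorem 7** ([H, Theorem 3.3 and Corollary 3.4]). *The conclusions of Theorem 2 hold for $f\in C^1$ under either of the following conditions.*

(A) *$c=0$ almost everywhere and, for every $K>0$,*
$$
\int_0^1\int_{|z|\le(1+\|\sigma\|)^{-1}}|z|\,\omega_K(\|\sigma\||z|)\,F_s(dz)\,ds<\infty\quad\text{a.s.}
$$

(B) *$Y$ is an $(\mathcal F_t)$-Lévy process and $f\in W^{2,p}_{\rm loc}$ for some $1<p<\infty$. For $0<t\le1$, the variable $\sigma Y_t$ has a density $k_t\in W^{1,1}\cap L^{p'}$, where $p'=p/(p-1)$, and*
$$
\int_0^1(\|k_t\|_{p'}+\|\nabla k_t\|_1)\,dt<\infty .
$$

*Proof.* By Section 4, it suffices to show that $f$ is admissible. We check the two defining properties on each event $\Omega_K=\{\|X\|_\infty\le K\}$, $K\in\mathbb N$.

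Let $f_m$ be the mollification of $f$ by a smooth probability density supported in the ball of radius $1/m$. Then $f_m\to f$ and $Df_m\to Df$ locally uniformly. By dominated convergence, after passing to a subsequence, $\Theta^{f_m}\to\Theta^f$ uniformly almost surely. For smooth $w$, Itô's formula gives
$$
\Theta^w_t=\frac12\sum_{j,k}\int_0^t\partial_{jk}w(X_s)(\sigma c_s\sigma^\top)^{jk}ds+\sum_{s\le t}\{\Delta w(X)_s-Dw(X_{s-})\Delta X_s\}.\tag{7}
$$

**Case (A).** Put $\Sigma_t=\sum_{s\le t}|\Delta X_s|\,\omega_K(|\Delta X_s|)$. This sum is finite almost surely: its small-jump part has a finite compensator by (A), and there are only finitely many other jumps. On $\Omega_K$, formula (7) gives
$$
|\Theta^{f_m}_t-\Theta^{f_m}_s|\le\Sigma_t-\Sigma_s\qquad(s<t),
$$
and this bound passes to $\Theta^f$. For negligible $N$ we have $1_N\Delta X=0$, so $1_N\cdot\Sigma=0$. Thus $f$ is admissible.

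**Case (B).** Put $\beta_s=f(X_s)1_{\{|X_s|\le K\}}$, which is bounded by a constant $\bar\beta$. The process $X'=x_0+\int\beta_s\,ds+\sigma Y$ equals $X$ on $\Omega_K$. We first prove
$$
E\int_0^1v(X'_t)\,dt\le C\|v\|_p\qquad\text{for }0\le v\in C_0(\mathbb R^d)\cap L^p.\tag{8}
$$

Let $P_tv(x)=Ev(x+\sigma Y_t)$. Young's inequality gives $\|\nabla P_tv\|_\alpha\le\|\nabla k_t\|_1\|v\|_\alpha$ for $\alpha\in\{p,\infty\}$. For $v\in C_c^\infty$, the function $(s,x)\mapsto P_{t-s}v(x)$ is $C^{1,2}$ with bounded derivatives and solves the backward equation of $\sigma Y$. Itô's formula therefore gives
$$
Ev(X'_t)=P_tv(x_0)+\int_0^tE\langle\beta_s,\nabla P_{t-s}v(X'_s)\rangle\,ds .\tag{9}
$$
The gradient bound extends (9) to all $v\in C_0$ by uniform approximation.

Choose $\lambda>0$ with $\bar\beta\int_0^1e^{-\lambda t}\|\nabla k_t\|_1dt\le\frac12$, and put
$$
\mathcal J(v)=E\int_0^1e^{-\lambda t}v(X'_t)\,dt,\qquad
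\mathcal Tv=\bar\beta\int_0^1e^{-\lambda t}|\nabla P_tv|\,dt .
$$
The map $\mathcal T$ preserves the nonnegative functions in $C_0\cap L^p$, and $\|\mathcal Tv\|_\alpha\le\frac12\|v\|_\alpha$ for $\alpha\in\{p,\infty\}$. By (9) and Hölder's inequality,
$$
\mathcal J(v)\le C_1\|v\|_p+\mathcal J(\mathcal Tv),\qquad C_1=\int_0^1\|k_t\|_{p'}dt .
$$
Iterating $j$ times gives $\mathcal J(v)\le2C_1\|v\|_p+2^{-j}\|v\|_\infty$. Letting $j\to\infty$ proves (8).

Now take a continuous, compactly supported $\chi\ge0$ equal to $1$ on the ball of radius $K$. For smooth $w$, put $v=\chi|D^2w|$. On $\Omega_K$, formula (7) and Taylor's formula give
$$
\operatorname{Var}(\Theta^w)_1\le C\int_0^1v(X'_s)\,ds+\sum_{s:\,|\sigma\Delta Y_s|\le2K}|\sigma\Delta Y_s|^2\int_0^1v(X'_{s-}+\theta\sigma\Delta Y_s)\,d\theta .
$$
Take the expectation of the right side, compensate the sum, and apply (8) to the translates of $v$. Since $\int_{|\sigma z|\le2K}|\sigma z|^2F(dz)<\infty$, we obtain
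$$
E[1_{\Omega_K}\operatorname{Var}(\Theta^w)_1]\le C_K\|\chi D^2w\|_p .
$$
Apply this to $w=f_m-f_l$ and let $l\to\infty$. Lower semicontinuity of the variation and Fatou's lemma give
$$
E[1_{\Omega_K}\operatorname{Var}(\Theta^{f_m}-\Theta^f)_1]\le C_K\|\chi D^2(f_m-f)\|_p\longrightarrow0\qquad(m\to\infty).
$$
Each $f_m$ is admissible by Lemma 6, and both defining properties pass to limits in total variation. Hence $f$ is admissible. ∎
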